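\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\eps}{\epsilon}

\title{An elementary construction of the flow\\
of the Vlasov-Monge-Amp\`ere system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brenier and Loeper proved that the Vlasov-Monge-Amp\`ere system has global
weak solutions, and that every weak solution conserves energy, is
renormalized, and is carried by an almost everywhere unique flow. We prove
this theorem without the theory of renormalized solutions. Convexity of the
potential makes the initial velocity of a particle released from a given
point a Lipschitz function of its later position. Almost everywhere
uniqueness of trajectories follows by counting, and the rest of the theorem
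follows from it.
\end{abstract}

\section{Introduction}

The Vlasov-Monge-Amp\`ere ($VMA$) system governs a density $f(t,x,\xi)$ of
particles with position $x\in\R^d$ and velocity $\xi\in\R^d$:
\begin{align}
&\partial_t f+\nabla_x\cdot(\xi f)
 +\frac1{\eps^2}\nabla_\xi\cdot\big((\nabla\Psi-x)f\big)=0,
 \qquad f(0)=f^0,\label{vlasov}\\
&\det D^2\Psi=\rho,\qquad \rho=\int f\,d\xi.\label{ma}
\end{align}
Here $\eps>0$, the function $\Psi(t,\cdot)$ is convex, and its gradient
carries $\rho(t,\cdot)$ to the Lebesgue measure of a fixed convex set.
Brenier and Loeper \cite{BL} obtained this model by penalizing the
incompressibility constraint in the Euler equations. Our subject is their
theorem on global weak solutions \cite[Theorem 3.1]{BL}, restated in full as
Theorem \ref{main} below.

The difficulty in that theorem is that $\nabla\Psi$ may be discontinuous. In
\cite{BL} it is handled by noting that $\nabla\Psi$ is locally $BV$, quoting
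Bouchut's renormalization theorem \cite{Bo}, and building the flow from the
stability theory of DiPerna and Lions \cite{DL}. One can now quote instead
Ambrosio's theory of $BV$ fields and their flows \cite{Am} (see \cite{HL}
for a direct proof of uniqueness of the flow, and \cite{ABRV} for a recent
account). These routes rest on mollification estimates for the derivative of
a $BV$ field. Ambrosio and Gangbo \cite{AG} have a general approach to
existence and energy conservation, which does not give renormalization or
uniqueness of trajectories.

We use the monotonicity of $\nabla\Psi$, and never differentiate it. Take
$\eps=1$ and consider the solutions of $\ddot X+X\in\partial\Psi(t,X)$ with
a given $X(0)$.
\begin{itemize}
\item Monotonicity makes the map $X(\pi/2)\mapsto\dot X(0)$ well defined and
$1$-Lipschitz.
\item Almost every fibre of a Lipschitz map from a bounded part of $\R^d$ to
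$\R^d$ is finite. So almost every initial velocity produces finitely many
solutions.
\item A Cauchy problem with two solutions has infinitely many. So almost
every initial velocity produces exactly one.
\end{itemize}
Regularized characteristics then have only one possible limit, and dominated
convergence shows that every bounded weak solution is constant along
trajectories. Beyond textbook analysis, we quote only Brenier's theorem
\cite{Br1}, which is needed to give a meaning to (\ref{ma}).

The argument yields uniqueness among \emph{all} trajectories issued from
almost every point. Renormalization only gives uniqueness among flows that do
not concentrate the Lebesgue measure, which is in general a weaker property
\cite{BCD}.

The closest earlier argument is that of Cardaliaguet and Souganidis
\cite[Appendix]{CS}; see also \cite{LS}. For first order equations with a
one-sided Lipschitz field, they obtain almost everywhere uniqueness from a
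Lipschitz backward flow with connected fibres, and deduce uniqueness for the
continuity equation. Their result does not apply here, since the field
$(\xi,\nabla\Psi-x)$ is one-sided Lipschitz only if $\nabla\Psi$ is
Lipschitz. Our observation is that their scheme becomes available once the
initial position is frozen. The individual tools are classical: Sturm
comparison, Kneser's connectedness argument \cite{Kn}, Filippov's approximate
solutions \cite{Fi}, and the regularization used for the superposition
principle \cite[Chapter 8]{AGS}. We prove what we need of each. From
\cite{BL} we keep the idea of discretizing time and, in Lagrangian form, the
energy argument attributed there to F.~Otto.

Section 2 fixes the definitions. Section 3 states the theorem and derives it
from a proposition on the linear equation, which is proved in section 4. As a
complement, section 5 uses the flow to shorten the proof of convergence to
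the Euler equations. The results of \cite{BL} on strong solutions and on the
Euler-Poisson system are not revisited.

\section{The Vlasov-Monge-Amp\`ere system}

\subsection{The convex potentials}

Let $\Omega\subset\R^d$ be bounded, open and convex, let $dy$ be the Lebesgue
measure on $\Omega$, and let $R=\sup_\Omega|y|$. The symbol $\#$ denotes the
push-forward of measures.

\begin{theo}[Brenier \cite{Br1}]\label{brenier}
Let $\rho\ge0$ be an integrable function on $\R^d$ with mass $|\Omega|$ and
finite second moment. There is a unique convex function $\Phi=\Phi[\rho]$ on
$\Omega$ with $\inf\Phi=0$ and $\nabla\Phi\#dy=\rho\,dx$. The convex,
$R$-Lipschitz function
\[
\Psi(x)=\Psi[\rho](x)=\sup_{y\in\Omega}\{x\cdot y-\Phi(y)\}
\]
satisfies $\nabla\Psi\#(\rho\,dx)=dy$. If $\mu$ is a measure and $X,Y$ are
maps with $X\#\mu=\rho\,dx$ and $Y\#\mu=dy$, then
\begin{equation}\label{optimal}
\int|X-\nabla\Psi(X)|^2d\mu\le\int|X-Y|^2d\mu .
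\end{equation}
\end{theo}

We also use two elementary facts on convex functions: the subdifferential
$\partial\Psi$ is monotone, and pointwise convergence of convex functions
implies almost everywhere convergence of their gradients.

\subsection{Weak solutions}

Write $z=(x,\xi)$, $\Psi_t=\Psi(t,\cdot)$ and
$b(t,z)=(\xi,\eps^{-2}(\nabla\Psi_t(x)-x))$. For given $\Psi$, a \emph{weak
solution of} (\ref{vlasov}) is a function $f\in L^\infty(\R^+\times\R^{2d})$
such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int(\partial_tg+b\cdot\nabla_zg)f\,dz\,dt
+\int g(0,z)f^0(z)\,dz=0
\end{equation}
for all $g\in C_c^\infty([0,\infty)\times\R^{2d})$. We always choose the
representative for which $t\mapsto f(t)$ is weak-$*$ continuous and
$f(0)=f^0$. A \emph{weak solution of the $VMA$ system} is a triple
$(f,\rho,\Psi)$, with $\Psi$ measurable, which satisfies (\ref{weak}),
$\rho=\int f\,d\xi$, and $\Psi_t=\Psi[\rho(t)]$ for almost every $t$. Its
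energy is
\[
E(t)=\frac12\int|\xi|^2f(t)\,dz
+\frac1{2\eps^2}\int\big|x-\nabla\Psi[\rho(t)](x)\big|^2\rho(t,x)\,dx .
\]

\section{Global renormalized weak solutions}

\begin{theo}\label{main}
Let $f^0\in L^\infty(\R^{2d})$ be nonnegative and compactly supported, with
mass $|\Omega|$. The $VMA$ system has a global weak solution, with
$\rho,\nabla\Psi\in L^\infty([0,T]\times\R^d)$ for all $T$. Moreover, for
every weak solution:
\begin{enumerate}
\item[(a)] $t\mapsto f(t)$ and $t\mapsto\rho(t)$ are continuous in $L^p$ for
$1\le p<\infty$;
\item[(b)] $f(t)$ has compact support, whose diameter grows at most linearly;
\item[(c)] $E$ is constant;
\item[(d)] for every $\beta\in C^1(\R)$, $\beta(f)$ is a weak solution of
(\ref{vlasov}) with datum $\beta(f^0)$;
\item[(e)] for almost every $z$, exactly one absolutely continuous curve
$Z=(X,\Xi)$ starts from $z$ and satisfies $\dot Z=b(t,Z)$ for almost every
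$t$;
\item[(f)] $f(t)$ is the push-forward of $f^0$ along these curves.
\end{enumerate}
\end{theo}

In (e), $\nabla\Psi_t$ is the pointwise gradient. Uniqueness still holds if
any subgradient is allowed where the gradient does not exist.

Replacing $f$ by $\eps^{-d}f(\eps t,x,\xi/\eps)$, we assume $\eps=1$ until
the end of section~4. Given convex functions $\Psi_t$, we call
\emph{trajectory} a locally Lipschitz curve $Z=(X,\Xi)$ such that
\begin{equation}\label{incl}
\dot X=\Xi,\qquad \dot\Xi+X\in\partial\Psi_t(X)\qquad\text{for a.e. }t.
\end{equation}
The proof of the next statement is postponed to section 4.

\begin{prop}\label{flow}
Let $\Psi_t$, $t\ge0$, be convex functions on $\R^d$, measurable in $t$, with
$|p|\le R+|x|$ for all $p\in\partial\Psi_t(x)$.
\begin{itemize}
\item For almost every $z$, exactly one trajectory $t\mapsto Z_t(z)$ starts
from $z$. It satisfies $\dot Z=b(t,Z)$ for almost every $t$.
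\item Each $Z_t$ preserves the Lebesgue measure and has a measurable inverse
$W_t$, up to null sets.
\item For each $f^0\in L^\infty(\R^{2d})$, equation (\ref{vlasov}) has
exactly one weak solution, namely
\begin{equation}\label{formula}
f(t)=Z_t\#f^0=f^0\circ W_t .
\end{equation}
\end{itemize}
\end{prop}

We now prove Theorem \ref{main}. Let $f^0$ be supported in $\{|z|\le r_0\}$.
If the $\Psi_t$ are $R$-Lipschitz, (\ref{incl}) gives
$Z\cdot\dot Z=\Xi\cdot(\dot\Xi+X)\le R|Z|$. So, by (\ref{formula}),
\begin{equation}\label{bounds}
0\le f(t)\le\|f^0\|_\infty,\qquad \int f(t)\,dz=|\Omega|,\qquad
\operatorname{supp}f(t)\subset\{|z|\le r_0+Rt\}.
\end{equation}
In particular $\rho$ is bounded on finite time intervals, and
$\Psi[\rho(t)]$ is defined for every $t$.

\subsection{Approximate solutions and their limit}

For $h>0$ put $t_h=h\lfloor t/h\rfloor$. Applying Proposition \ref{flow} on
successive intervals of length $h$, we solve (\ref{vlasov}) with the
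potential $\Psi^h_t=\Psi[\rho^h(t_h)]$, where $\rho^h=\int f^hd\xi$. The
solutions $f^h$ satisfy (\ref{bounds}). By the equation, the functions
$t\mapsto\int gf^h(t)\,dz$ are equi-Lipschitz for each
$g\in C_c^\infty(\R^{2d})$. Hence, along a sequence $h\to0$, both $f^h(t)$
and $f^h(t_h)$ converge weak-$*$ for every $t$ to a limit $f(t)$, which
satisfies (\ref{bounds}).

Fix $t$. The functions $\Phi[\rho^h(t_h)]$ have infimum $0$. They are
$(r_0+Rt)$-Lipschitz, because their gradients lie almost everywhere in the
support of $\rho^h(t_h)$. So they are relatively compact for uniform
convergence on $\Omega$. Any limit $\Phi$ is convex with infimum $0$, and
convergence of the gradients gives $\nabla\Phi\#dy=\rho(t)\,dx$. Thus
$\Phi=\Phi[\rho(t)]$, and the whole sequence converges uniformly. Taking
Legendre transforms, $\Psi^h_t\to\Psi[\rho(t)]$ uniformly.

Consequently $\nabla\Psi^h_t\to\nabla\Psi[\rho(t)]$ boundedly and almost
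everywhere. We can pass to the limit in the $z$-integral of (\ref{weak}) for
each $t$, and then in the $t$-integral by dominated convergence. This proves
existence.

\subsection{Characteristics and renormalization}

Let $(f,\rho,\Psi)$ be any weak solution. Changing $\Psi_t$ for a null set of
times affects neither (\ref{weak}) nor (\ref{incl}). So Proposition
\ref{flow} applies, and by (\ref{bounds}) we may then take
$\Psi_t=\Psi[\rho(t)]$ for every $t$. This gives (b), (e) and (f).

Since $\beta(f(t))=\beta(f^0)\circ W_t$, the proposition also gives (d).

The map $t\mapsto f(t)$ is weakly continuous in $L^2$, and its norm is
constant by (\ref{formula}). It is therefore strongly continuous in $L^2$.
The bounds (\ref{bounds}) extend this to every $L^p$ with $p<\infty$, and to
$\rho$ by H\"older's inequality. This is (a).

\subsection{Conservation of energy}\label{energy}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$, where
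$\mu=f^0dz$. Write $Z_t=(X_t,\Xi_t)$ and set
\[
P_t=\nabla\Psi_t(X_t),\qquad D(t)=\|X_t-P_t\|,
\]
so that $2E=\|\Xi_t\|^2+D(t)^2$. The curve $t\mapsto X_t$ is $C^1$ in
$L^2(\mu)$, with locally Lipschitz derivative $\Xi_t$. Since $P_t\#\mu=dy$,
inequality (\ref{optimal}) gives
\[
D(s)\le\|X_s-P_t\|\quad\text{for all $s,t$, with equality for }s=t.
\]
Hence $|D(s)-D(t)|\le\|X_s-X_t\|$, and $D$ is locally Lipschitz. If $D$ is
differentiable at $t$, the squares of the two sides have the same
$s$-derivative at $s=t$:
\begin{equation}\label{dD}
\frac12\frac{d}{dt}D^2=\langle\Xi_t,X_t-P_t\rangle .
\end{equation}
On the other hand $\dot\Xi=P-X$, so
$\frac12\frac d{dt}\|\Xi_t\|^2=\langle\Xi_t,P_t-X_t\rangle$ for almost every
$t$. Adding the two identities proves (c), and with it Theorem \ref{main}.
\hfill$\Box$

\section{Second order equations with a monotone force}

This section proves Proposition \ref{flow}. It uses no result of section 3.

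\subsection{Approximate trajectories}

For $0\le\delta\le1$, a \emph{$\delta$-trajectory} is a locally Lipschitz
curve $Z$ such that, for almost every $t$, $\dot Z(t)$ lies in the closed
convex hull of
\[
\{(\xi,p-x):\ |(x,\xi)-Z(t)|\le\delta,\ p\in\partial\Psi_t(x)\}.
\]
Every trajectory is a $\delta$-trajectory. We have $|\dot Z|\le C(1+|Z|)$
with $C=C(R)$, and so
\begin{equation}\label{growth}
1+|Z(t)|\le e^{C|t-s|}(1+|Z(s)|).
\end{equation}

\begin{lemma}\label{compact}
Let $Z^n$ be $\delta_n$-trajectories on $[0,T]$, with $\delta_n\to0$ and
$Z^n(0)$ bounded. Then a subsequence converges uniformly to a trajectory.
\end{lemma}

\begin{proof}
The curves are bounded and equi-Lipschitz. Along a subsequence, $Z^n\to Z$
uniformly and $\dot Z^n\to\dot Z$ weak-$*$. Fix $e\in\mathbb Q^d$. The
$\Psi_t$ are equi-Lipschitz on bounded sets, so the subgradient inequality
gives, for almost every $t$,
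\[
|\dot X^n-\Xi^n|\le\delta_n,\qquad
(\dot\Xi^n+X^n)\cdot e\le\Psi_t(X^n+e)-\Psi_t(X^n)+C'\delta_n,
\]
with $C'$ independent of $n$ and $t$. Both inequalities pass to the weak
limit. As $e$ is arbitrary, we obtain (\ref{incl}).
\end{proof}

Let $f\ge1$ be a weak solution of (\ref{vlasov}). One example is $f\equiv1$,
because $b$ is divergence free. With a smooth mollifier $\eta_\delta(z)\ge0$
supported in $\{|z|\le\delta\}$, set
\[
f^\delta=f*\eta_\delta,\qquad b^\delta=\frac{(bf)*\eta_\delta}{f^\delta},
\qquad\text{so that}\qquad
\partial_tf^\delta+\nabla_z\cdot(b^\delta f^\delta)=0 .
\]
The field $b^\delta$ is smooth in $z$, with local bounds uniform in $t$. Its
value at $z$ is an average of $b(t,\cdot)$ over the ball of radius $\delta$
about $z$. So its flow $Z_t^\delta$ is global and consists of
$\delta$-trajectories, and the classical method of characteristics gives
\begin{equation}\label{classical}
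\int g\,f^\delta(t)\,dz=\int g(Z^\delta_t(z))\,f^\delta(0,z)\,dz,
\qquad g\in C_c(\R^{2d}).
\end{equation}
Taking $f\equiv1$ and using Lemma \ref{compact}, we see that at least one
trajectory starts from every point. The same holds at any initial time, so
trajectories can be continued indefinitely.

\begin{lemma}\label{transport}
Suppose that only one trajectory $Z_t(z)$, $0\le t\le T$, starts from almost
every $z$. Then every weak solution of (\ref{vlasov}) satisfies
$f(t)=Z_t\#f^0$ for $t\le T$. In particular $Z_t$ preserves the Lebesgue
measure.
\end{lemma}

\begin{proof}
Constants are solutions, so by linearity we may assume $f\ge1$. By Lemma
\ref{compact} and uniqueness, $Z^\delta_t(z)\to Z_t(z)$ uniformly on $[0,T]$
for almost every $z$. In particular $Z$ is measurable in $(t,z)$. By
(\ref{growth}), $g\circ Z_t^\delta$ vanishes outside a ball independent of
$\delta$. Dominated convergence in (\ref{classical}) proves the first claim.
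The second is the case $f\equiv1$.
\end{proof}

\subsection{Uniqueness over a quarter period}

In this subsection all trajectories are defined on $[0,\tau]$, where
$\tau=\pi/2$.

\begin{lemma}\label{spread}
Let $u$ be the difference of the positions of two trajectories, and suppose
that $u(0)=0$. Then $|\dot u(0)|\le|u(\tau)|$, and $|u|\le|u(\tau)|$ on
$[0,\tau]$.
\end{lemma}

\begin{proof}
Monotonicity of $\partial\Psi_t$ gives $u\cdot(\ddot u+u)\ge0$. For $a>0$,
the function $r=(|u|^2+a^2)^{1/2}$ satisfies $|\dot r|\le|\dot u|$, whence
\[
r\ddot r=|\dot u|^2-\dot r^2+u\cdot\ddot u\ge-|u|^2\ge-r^2 .
\]
So the Lipschitz function $\dot r\sin t-r\cos t$, whose derivative is
$(\ddot r+r)\sin t$, stays above its initial value $-a$. This means that
$\frac d{dt}(r/\sin t)\ge-a/\sin^2t$. Letting $a\to0$, we find that
$|u(t)|/\sin t$ is nondecreasing on $(0,\tau]$. Its limit at $0$ is
$|\dot u(0)|$ and its value at $\tau$ is $|u(\tau)|$.
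\end{proof}

\begin{lemma}\label{unique}
For almost every $z$, only one trajectory starts from $z$.
\end{lemma}

\begin{proof}
\emph{Step 1: for each $x$ and almost every $\xi$, only finitely many
trajectories start from $(x,\xi)$.}

Fix $x$ and $L$, and consider the trajectories with $X(0)=x$ and
$|\Xi(0)|\le L$. By (\ref{growth}), their final positions $X(\tau)$ lie in a
fixed cube. Cut it into $n^d$ cubes $Q$ of diameter $c/n$. By Lemma
\ref{spread}, the trajectories ending in $Q$ have their initial velocities in
one closed ball $B_Q$ of radius $c/n$. The integral of
$N_n=\sum_Q\mathbf 1_{B_Q}$ is bounded independently of $n$. By Fatou's
lemma, $\liminf N_n(\xi)<\infty$ for almost every $\xi$.

Now suppose that $k$ distinct trajectories start from $(x,\xi)$, with
$|\xi|\le L$. Their final positions are distinct by Lemma \ref{spread}, so
$N_n(\xi)\ge k$ for all large $n$. Since $L$ is arbitrary, Step 1 follows.

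\medskip
\emph{Step 2: if two trajectories start from $z$, then infinitely many do.}

Take the fields $b^\delta$ associated with $f\equiv1$. By Lemma
\ref{compact}, the curves $t\mapsto Z_t^{\delta_n}(z)$ converge to a
trajectory $Z^*$ for some sequence $\delta_n\to0$. Let $Z\ne Z^*$ be another
trajectory from $z$, and let $0<a<\|Z-Z^*\|_\infty$.

Consider the $\delta_n$-trajectory which follows $Z$ up to time $\theta$, and
the field $b^{\delta_n}$ afterwards. It depends continuously on $\theta$ in
the uniform norm. It equals $Z^{\delta_n}(z)$ for $\theta=0$ and $Z$ for
$\theta=\tau$. So, for large $n$, some $\theta$ puts it at distance exactly
$a$ from $Z^*$. Lemma \ref{compact} then gives a trajectory from $z$ at
distance exactly $a$ from $Z^*$. Different values of $a$ give different
trajectories.

\medskip
The set of starting points of two trajectories at distance at least $1/k$
from each other is closed, by Lemma \ref{compact}. So the set where
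uniqueness fails is Borel. By Steps 1 and 2 its section at each $x$ is null,
and Fubini's theorem concludes.
\end{proof}

\subsection{Proof of Proposition \ref{flow}}

Suppose that almost everywhere uniqueness holds on $[0,T]$. By Lemma
\ref{transport}, $Z_T$ preserves the Lebesgue measure. So, for almost every
$z$, the point $Z_T(z)$ avoids the null set of Lemma \ref{unique} for the
potentials $\Psi_{T+t}$. Uniqueness therefore holds almost everywhere on
$[0,T+\tau]$. By induction it holds for all times, and so does the conclusion
of Lemma \ref{transport}.

Fix $t$. The reversal $(X,\Xi)(s)\mapsto(X,-\Xi)(t-s)$ turns trajectories on
$[0,t]$ into trajectories for the potentials $\Psi_{t-s}$. Hence almost every
point $z$ is reached at time $t$ by exactly one trajectory, and the starting
point $W_t(z)$ defines a measure preserving map. Since both maps preserve the
measure, $W_t\circ Z_t$ and $Z_t\circ W_t$ are defined almost everywhere,
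and they equal the identity by uniqueness. It follows that
$Z_t\#f^0=f^0\circ W_t$.

The set of $(t,x,\xi)$ such that $\Psi_t$ is not differentiable at $x$ is
null. By measure preservation and Fubini's theorem, almost every trajectory
meets it only for a null set of times, and so solves $\dot Z=b(t,Z)$. For a
test function $g$ we then have
\[
\frac d{dt}g(t,Z_t(z))=(\partial_tg+b\cdot\nabla_zg)(t,Z_t(z)).
\]
Integrating against $f^0(z)\,dz\,dt$ shows that (\ref{formula}) is a weak
solution. It is the only one, by Lemma \ref{transport}.\hfill$\Box$

\medskip\noindent
Remark: The exceptional set need not be empty. For $d=1$ and
$\Psi_t(x)=|x|$, both $X=1-\cos t$ and $X=\cos t-1$ start from the origin at
rest.

\section{Convergence to the Euler equations}

We finish with \cite[Theorem 5.1]{BL}. The method is the modulated energy of
\cite{Br2,BL}; the flow only shortens the computation.

Positions now lie in $\Td=\R^d/\mathbb Z^d$, and $dy$ is the Lebesgue measure
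of $\Td$. The periodic form of Theorem \ref{brenier} \cite{Co,Mc} associates
with a probability density $\rho$ on $\Td$ two conjugate convex functions
$\Phi,\Psi$ on $\R^d$, each equal to $|x|^2/2$ plus a periodic function. They
satisfy $|\nabla\Psi-x|\le\sqrt d/2$ and $\nabla\Psi(\nabla\Phi(y))=y$ almost
everywhere. The two push-forward identities and (\ref{optimal}) hold, with
images taken modulo $\mathbb Z^d$. The periodic $VMA$ system is
(\ref{vlasov}) with this $\Psi$.

\begin{theo}
Let $f$ be a weak solution of the periodic $VMA$ system, with $f^0\ge0$ of
mass $1$ and finite energy. Let $v\in C^2([0,T]\times\Td)$ solve
$\partial_tv+(v\cdot\nabla)v=-\nabla p$, $\nabla\cdot v=0$. Then
\[
H(t)=\frac12\int|\xi-v|^2f\,dx\,d\xi
+\frac1{2\eps^2}\int|x-\nabla\Psi|^2\rho\,dx
\]
satisfies $H(t)\le Ce^{Ct}(H(0)+\eps^2)$ on $[0,T]$. The constant $C$ depends
only on the suprema in time of the $W^{1,\infty}(\Td)$ norms of $v$, $p$,
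$\partial_tp$ and $\nabla p$.
\end{theo}

\begin{proof}
After rescaling, Proposition \ref{flow} applies to the periodic extension of
$f$. By uniqueness, the flow commutes with integer translations. So $f(t)$ is
the image modulo $\mathbb Z^d$ of $\mu=\mathbf 1_{[0,1)^d}(x)f^0dz$. In the
notation of section \ref{energy} we have $\dot X=\Xi$ and
$\eps^2\dot\Xi=P-X$. The force is bounded, so the proof of (\ref{dD}) is
unchanged.

Normalize $p$ to have mean zero. Then $q=\partial_tp+v\cdot\nabla p$ has mean
zero too. Put $w=\Xi-v(t,X)$ and $Q=\int p(t,X)\,d\mu$. Then
$2H=\|w\|^2+\eps^{-2}D^2$, and
\[
\dot w=\eps^{-2}(P-X)+\nabla p-(w\cdot\nabla)v,\qquad
\dot Q=\int q\,d\mu+\langle w,\nabla p\rangle,
\]
where the fields are evaluated at $(t,X)$. Moreover
\[
\langle v(P),X-P\rangle=\int_{\Td}v\cdot\nabla(\Phi-|y|^2/2)\,dy=0 .
\]
Together with (\ref{dD}), these identities give
\[
\frac d{dt}(H-Q)=\frac1{\eps^2}\langle v(X)-v(P),X-P\rangle
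-\langle w,(w\cdot\nabla)v\rangle-\int q(X)\,d\mu .
\]
The first two terms are at most $CH$. If $g$ is periodic and $L$-Lipschitz
with mean zero, then
\[
\Big|\int g(X)\,d\mu\Big|=\Big|\int\big(g(X)-g(P)\big)d\mu\Big|
\le L\eps\sqrt{2H}\le\frac H2+L^2\eps^2 .
\]
Taking $g=q$ and $g=p$, we get $\frac d{dt}(H-Q)\le C(H+\eps^2)$ and
$|Q|\le H/2+C\eps^2$. Hence
$H(t)\le3H(0)+C\eps^2+C\int_0^t(H+\eps^2)\,ds$, and Gronwall's lemma
concludes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} L. Ambrosio, Transport equation and Cauchy problem for $BV$
vector fields, \emph{Invent. Math.} 158 (2004), 227--260.

\bibitem{ABRV} L. Ambrosio, S. Bianchini, F. Renzi and F. Vitillaro,
Non-branching properties of Regular Lagrangian Flows and well posedness of
the continuity equation in the class of nonnegative solutions,
arXiv:2610.17129.

\bibitem{AG} L. Ambrosio and W. Gangbo, Hamiltonian ODEs in the Wasserstein
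space of probability measures, \emph{Comm. Pure Appl. Math.} 61 (2008),
18--53.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in
Metric Spaces and in the Space of Probability Measures}, 2nd ed.,
Birkh\"auser, 2008.

\bibitem{Bo} F. Bouchut, Renormalized solutions to the Vlasov equation with
coefficients of bounded variation, \emph{Arch. Ration. Mech. Anal.} 157
(2001), 75--90.

\bibitem{Br1} Y. Brenier, Polar factorization and monotone rearrangement of
vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem{Br2} Y. Brenier, Derivation of the Euler equations from a caricature
of Coulomb interaction, \emph{Comm. Math. Phys.} 212 (2000), 93--104.

\bibitem{BL} Y. Brenier and G. Loeper, A geometric approximation to the Euler
equations: the Vlasov-Monge-Amp\`ere system, \emph{Geom. Funct. Anal.} 14
(2004), 1182--1218; arXiv:math/0504135.

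\bibitem{BCD} E. Bru\'e, M. Colombo and C. De Lellis, Positive solutions of
transport equations and classical nonuniqueness of characteristic curves,
\emph{Arch. Ration. Mech. Anal.} 240 (2021), 1055--1090.

\bibitem{CS} P. Cardaliaguet and P. Souganidis, On first order mean field
game systems with a common noise, \emph{Ann. Appl. Probab.} 32 (2022);
arXiv:2009.12134.

\bibitem{Co} D. Cordero-Erausquin, Sur le transport de mesures
p\'eriodiques, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 329 (1999),
199--202.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989),
511--547.

\bibitem{Fi} A. F. Filippov, \emph{Differential Equations with Discontinuous
Righthand Sides}, Kluwer, 1988.

\bibitem{HL} M. Hauray and C. Le Bris, A new proof of the uniqueness of the
flow for ordinary differential equations with $BV$ vector fields,
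\emph{Ann. Mat. Pura Appl.} 190 (2011); arXiv:1304.6526.

\bibitem{Kn} H. Kneser, \"Uber die L\"osungen eines Systems gew\"ohnlicher
Differentialgleichungen, das der Lipschitzschen Bedingung nicht gen\"ugt,
\emph{Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1923), 171--174.

\bibitem{LS} P.-L. Lions and B. Seeger, Transport equations and flows with
one-sided Lipschitz velocity fields, arXiv:2306.13288.

\bibitem{Mc} R. J. McCann, Polar factorization of maps on Riemannian
manifolds, \emph{Geom. Funct. Anal.} 11 (2001), 589--608.

\end{thebibliography}
\end{document}
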